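\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist{topsep=0.4ex,itemsep=0ex,parsep=0.25ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Sx}{\mathcal{S}_x}
\newcommand{\Sp}{\mathcal{S}_p}

\title{The $\eps$-scatter dimension of $K_h$-minor-free graphs\\ for all $h$ and $\eps$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourneuf and Pilipczuk [SODA 2025] bounded the $\eps$-scatter dimension of edge-weighted $K_h$-minor-free graphs by $2^{(h/\eps)^{\Oh(h)}}$, which is double-exponential in $h$ even for constant $\eps$. We determine the logarithm of the largest possible dimension up to a polylogarithmic factor, simultaneously for all $h\ge5$ and $0<\eps<1$. It lies between $\Lambda$ and $\Oh(\Lambda\log^3\Lambda)$ for an explicit binomial coefficient $\Lambda=\Lambda(h,\eps)$.

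For fixed $\eps$, the logarithm is $\Oh_\eps(h^{\lceil1/\eps\rceil-1}\log h)$. The exponent of $h$ is optimal for every $\eps$, and the whole bound is optimal whenever $\lceil2/\eps\rceil$ is even. For every fixed $h$, we determine the logarithm up to a constant factor. All lower bounds hold in graphs of treewidth at most $h-2$.
\end{abstract}

\section{Introduction}
In a $k$-clustering problem, one places $k$ centers in a metric space so that a given set of clients is close to them. Abbasi et al.~\cite{Abbasi} isolated an invariant of the metric space that makes such problems easy to approximate. If this invariant is bounded, then for every monotone norm objective a $(1+\eps)$-approximate solution can be found in time $f(k,\eps)$ times a polynomial. The function $f$ grows with the bound on the invariant.

\begin{definition}
An \emph{$\eps$-ladder} of \emph{length} $\ell$ and \emph{width} $r>0$ in a metric space is a sequence $(x_i,p_i)_{i=1}^\ell$ of pairs of points with $\dist(x_j,p_i)\le r$ for all $i<j$ and $\dist(x_i,p_i)>(1+\eps)r$ for all $i$. The \emph{$\eps$-scatter dimension} of the space is the maximum length of an $\eps$-ladder.
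\end{definition}

Let $L(h,\eps)$ be the largest $\eps$-scatter dimension of an edge-weighted $K_h$-minor-free graph. Bourneuf and Pilipczuk~\cite{BP} proved that $L(h,\eps)\le2^{(h/\eps)^{\Oh(h)}}$, and that $L(h,\eps)\ge2^{\binom{t+r}{t}}$ whenever $2t+4\le h$ and $\eps<1/(r+2)$. For constant $\eps$, their estimates leave $\log L(h,\eps)$ anywhere between a polynomial and an exponential function of $h$. For constant $h$, they leave it between roughly $\eps^{-h/2}$ and $\eps^{-2h}$.

The unweighted counterpart of an $\eps$-ladder is a distance-$d$ \emph{semi-ladder}~\cite{FPST}. For these, Soko\l owski~\cite{Sok} proved the bounds $2^{d^{\Omega(h)}}$ and $d^{\Oh(d^{h-1})}$ in $K_h$-minor-free graphs. More recently, Filtser et al.~\cite{Fat} obtained the bound $2^{2^{\Oh(h/\eps)}}$ for sufficiently wide $\eps$-ladders under the weaker assumption of an excluded fat minor, and Kluk et al.~\cite{Kluk} studied the symmetric variant, called an $\eps$-comatching.

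Our main result determines $\log L(h,\eps)$ up to a polylogarithmic factor, however $h$ and $\eps$ are related. Throughout, we put $q=\lceil2/\eps\rceil$ and
\[
\Lambda=\Lambda(h,\eps)=\max_{\substack{k_1+k_2=h-3\\ c_1+c_2=q-1}}\ \min\left\{\binom{k_1+c_1}{k_1},\binom{k_2+c_2}{k_2}\right\},
\]
where the maximum is over nonnegative integers.

\begin{theorem}\label{thm:main}
For every integer $h\ge5$ and real $0<\eps<1$,
\[
\Lambda\ \le\ \log L(h,\eps)\ \le\ \Oh\big(\min(h,q)^2\log(hq)\big)\cdot\Lambda.
\]
In particular, $\log L(h,\eps)=\Oh(\Lambda\log^3\Lambda)$.
\end{theorem}

To estimate $\Lambda$, let $k=\lfloor(h-3)/2\rfloor$ and $n=\lfloor(q-1)/2\rfloor=\lceil1/\eps\rceil-1$. In every split, some $k_i$ is at most $k$ and some $c_i$ is at most $n$. Hence
\begin{equation}\label{eq:Lambda}
\binom{k+n}{k}\le\Lambda\le\min\left\{\binom{k+q-1}{k},\binom{h-3+n}{n}\right\}.
\end{equation}
The left-hand side is at least $\max\{2^{\min(k,n)},k+1,n+1\}$. So both $\min(h,q)$ and $\log(hq)$ are $\Oh(\log\Lambda)$, which explains the last sentence of Theorem~\ref{thm:main}.

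For fixed $\eps$, the dimension is thus only exponential in a polynomial of $h$, and we know the degree of this polynomial exactly.

\begin{theorem}\label{thm:eps}
Fix $0<\eps<1$ and let $n=\lceil1/\eps\rceil-1$. As $h\to\infty$, the following holds.
\begin{enumerate}[(a)]
\item If $\lceil2/\eps\rceil$ is even, then $\log L(h,\eps)=\Theta_\eps(h^n\log h)$.
\item If $\lceil2/\eps\rceil$ is odd, then $\log L(h,\eps)=\Oh_\eps(h^n\log h)$ and $h^{-n}\log L(h,\eps)\to\infty$.
\end{enumerate}
\end{theorem}

For example, $L(h,1/2)=h^{\Theta(h)}$ and $L(h,1/3)=h^{\Theta(h^2)}$. For fixed $h$, we obtain the exact order of $\log L(h,\eps)$ in all cases.

\begin{theorem}\label{thm:h}
Fix an integer $h\ge5$. As $\eps\to0$,
\[
\log L(h,\eps)=\begin{cases}\Theta_h\big(\eps^{-(h-3)/2}\big)&\text{if $h$ is odd},\\ \Theta_h\big(\eps^{-(h-4)/2}\log\eps^{-1}\big)&\text{if $h$ is even}.\end{cases}
\]
\end{theorem}

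All our lower bounds use graphs of treewidth at most $h-2$, so the three theorems hold for this smaller class too. We do not determine the polylogarithmic factor in Theorem~\ref{thm:main}, nor the factor between $\omega(1)$ and $\Oh(\log h)$ in Theorem~\ref{thm:eps}(b). The latter is tied to multicolor Ramsey numbers of odd cycles; see Section~\ref{sec:lb}.

\subsection{Our techniques: stacks of hubs}
The proof in~\cite{BP} decomposes the whole graph and passes through weak coloring numbers and flatness. We instead build a clique minor directly from the ladder. Scale the weights so that the width is $q$ and the additive gap is $2$.

\paragraph{Hubs and stacks.}
A \emph{hub} is a ball of integer radius that contains all the $x_i$, or all the $p_i$, of a subladder. In a minor-free graph many of the paths from $x_j$ to $p_i$ must cross, and this yields a new hub for a $1/\mathrm{poly}(h)$ fraction of the ladder. Related intersection properties of balls appear in~\cite{CEV,Balls}. No distance is approximated in this step, which is what gives the exact exponent in Theorem~\ref{thm:eps}.

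We keep the hubs in two stacks sorted by radius, one for each side of the ladder. If the shortest-path trees of two hubs of a stack cross often, we can trade both for one hub of smaller radius. Each stack therefore behaves like a counter that only increases. Similar counting underlies the binomial bounds on weak coloring numbers~\cite{GKRSS,HOQRS}.

\paragraph{Two counters with a common budget.}
We advance both counters at the same time. Their radii share the budget $q+1$. Their heights share the budget $h-3$, because further trees that do not cross would create a $K_h$-minor. The counter with fewer available states runs out first, and this is the source of the formula for $\Lambda$. To put trees from both sides into one minor we need many disjoint paths from $x_i$ to $p_i$, which we find in Section~\ref{sec:links} by sampling. The upper bound of Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper} and sharpened for odd $h$ in Section~\ref{sec:odd}.

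\paragraph{Lower bounds.}
In Section~\ref{sec:lb} we turn a run of the two counters into a graph. This generalizes the constructions of~\cite{Sok,BP}, the second of which is derived from~\cite{GKRSS}. The new features are that the two sides may receive unequal budgets and that the branching may be large.

\paragraph{Notation.}
We write $[m]=\{1,\dots,m\}$ and $\log=\log_2$. Constants hidden by $\Oh(\cdot)$ are absolute unless a subscript says otherwise. We identify paths with their vertex sets, and a vertex set is \emph{connected} if it induces a connected subgraph.

\section{Hubs and stacks}\label{sec:hubs}
Outside Section~\ref{sec:lb}, we fix a $K_h$-minor-free graph $G$ and an $\eps$-ladder $(x_i,p_i)_{i=1}^\ell$ in it. Scale the weights so that the width is $2/\eps$. If $2/\eps<q$, replace each $x_i$ by a new pendant neighbor at distance $q-2/\eps$. Now
\begin{equation}\label{eq:ladder}
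\dist(x_j,p_i)\le q\quad\text{for }i<j,\qquad\qquad\dist(x_i,p_i)>q+2\quad\text{for all }i.
\end{equation}
Contract the edges of weight zero, slightly decrease the other weights to positive rationals, and subdivide the edges so that they all have weight $1/N$ for some integer $N$. This preserves \eqref{eq:ladder} and creates no $K_h$-minor.

Breaking ties by a generic perturbation, choose a shortest path $P(u,v)$ between every two vertices so that subpaths of chosen paths are chosen. For $i<j$ we call $P_{ij}=P(x_j,p_i)$ a \emph{connection}. Exchanging $x$ with $p$ and reversing the order of indices preserves \eqref{eq:ladder}, so every definition and statement about the $x$-side has a mirror image for the $p$-side.

\begin{definition}
An \emph{$x$-hub} for $I\subseteq[\ell]$ is a pair $(w,a)$ of a vertex $w$ and an integer \emph{radius} $a\le q$ such that $\dist(w,x_l)\le a$ for all $l\in I$. Its \emph{leg to $l$} is the path $P(x_l,w)$. A pair $(w',a')$ \emph{clears} a pair $(w,a)$ if
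\[ \dist(w,w')>2+a'-a. \]
An \emph{$x$-stack} for $I$ is a sequence of $x$-hubs for $I$ with nondecreasing radii, each of which clears all earlier ones. Its \emph{height} is the number of hubs, and its \emph{top} is the last hub.
\end{definition}

Hubs and stacks for $I$ remain valid for subsets of $I$.

\begin{lemma}\label{lem:basic}
Let $I\subseteq[\ell]$ with $|I|\ge2$.
\begin{enumerate}[(i)]
\item Every hub for $I$ has radius at least $2$.
\item For $i\in I$, the pair $(p_i,q)$ clears every $x$-hub for $I$.
\item If $(w',a')$ clears $(w,a)$ and $\dist(z,w')\le a'-c$, then $(z,c)$ clears $(w,a)$.
\item If $(w,a)$ is an $x$-hub and $(w',b)$ is a $p$-hub for $I$ with $a+b\le q+2$, then no leg of the first meets a leg of the second.
\item If $i<j$ and $P_{ij}$ meets $P(x_i,w)$, then $\dist(x_j,w)<\dist(x_i,w)-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:ladder}, $\dist(x_i,x_j)>2$ for $i\ne j$, which gives (i). Items (ii) and (iii) follow from the triangle inequality. For (iv), suppose that $y$ lies on $P(x_l,w)$ and on $P(p_{l'},w')$. Then
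\[ \dist(x_l,p_l)\le\dist(x_l,y)+\dist(y,w')+b,\qquad\dist(x_{l'},p_{l'})\le a+\dist(w,y)+\dist(y,p_{l'}). \]
The right-hand sides sum to at most $2a+2b\le2q+4$, contradicting \eqref{eq:ladder}. For (v), let $y$ be a common vertex. Then
\[ \dist(x_i,y)+\dist(y,p_i)>q+2\ge\dist(x_j,y)+\dist(y,p_i)+2. \]
So $\dist(x_j,y)<\dist(x_i,y)-2$, and it remains to add $\dist(y,w)$ to both sides.
\end{proof}

A pair $(z,c)$ is \emph{insertable} into a stack for $I$ if it clears every hub of the stack that has radius at most $c$. Suppose that it is also a hub for some $I'\subseteq I$. To \emph{insert} it, we replace $I$ by $I'$, delete the hubs of radius larger than $c$, and put $(z,c)$ on top. The result is a stack. The \emph{type} of a stack is the vector $(n_2,\dots,n_q)$, where $n_a$ counts its hubs of radius $a$. Every insertion strictly increases the type in the lexicographic order.

All our minors come from the following lemma.

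\begin{lemma}\label{lem:assemble}
Let $w_1,\dots,w_m$ be vertices and let $C_1,\dots,C_h$ be disjoint connected sets. For $s\in[m]$ and $t\in[h]$, let $Q_{s,t}$ be the chosen path from $w_s$ to some vertex of $C_t$. Suppose that, whenever $t\ne t'$, the path $Q_{s,t}$ avoids $C_{t'}$ and all $Q_{s',t'}$ with $s'\ne s$. Define the \emph{trunk} $T_s$ as the set of vertices lying on at least two of $Q_{s,1},\dots,Q_{s,h}$, and the \emph{cell}
\[ D_t=C_t\cup\bigcup_{s\in[m]}(Q_{s,t}\setminus T_s). \]
Then the trunks and cells are disjoint connected sets, and every trunk is adjacent to every cell. Consequently, $m\le h-2$.
\end{lemma}
\begin{proof}
If $y\in T_s$, then $P(w_s,y)\subseteq T_s$. So $T_s$ is connected and meets $Q_{s,t}$ in an initial segment. Given any $t$, each vertex of $T_s$ lies on some $Q_{s,t'}$ with $t'\ne t$. Hence $T_s$ avoids $C_t$ and all $Q_{s',t}$ with $s'\ne s$, and therefore it avoids all cells and all other trunks. It follows that $Q_{s,t}\setminus T_s$ is a nonempty final segment of $Q_{s,t}$, so $D_t$ is connected and adjacent to $T_s$. Distinct cells are disjoint by the hypothesis and the definition of the trunks. If $m\ge h-1$, then $T_1\cup D_1,\dots,T_{h-1}\cup D_{h-1},D_h$ form a model of $K_h$.
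\end{proof}

For a path $Q$ with a specified start and an integer $c\ge0$, let $Q[c]$ be the vertex at distance $c$ from the start along $Q$, or the last vertex of $Q$ if $Q$ is shorter than $c$.

\begin{lemma}\label{lem:cross}
Let paths $Q,Q'$ start at $v,v'$ and share a vertex that lies at distances $t,t'$ from the starts along them. If $t+t'\le2c$, then $\dist(v,Q'[c])\le c$ or $\dist(v',Q[c])\le c$.
\end{lemma}
\begin{proof}
Say $t\le t'$. Then $\dist(v,Q'[c])\le t+|c-t'|$. This is at most $c$ both for $t'\le c$ and for $t'>c$.
\end{proof}

We can now produce new hubs.

\begin{lemma}\label{lem:push}
Let $|I|\ge2$ and let $0\le\rho\le q$ be an integer. There is a set $I'\subseteq I$ with $|I'|\ge|I|/(12h^4)$ that has either an $x$-hub of radius $\rho$ clearing all $x$-hubs for $I$, or a $p$-hub of radius $q-\rho$ clearing all $p$-hubs for $I$.
\end{lemma}
\begin{proof}
Split $I$ into a lower part $I^-$ and an upper part $I^+$, each of size at least $|I|/3$. For any $i_1,\dots,i_h\in I^-$ and $j_1,\dots,j_h\in I^+$, some $P_{i_sj_t}$ meets some $P_{i_{s'}j_{t'}}$ with $s\ne s'$ and $t\ne t'$. Otherwise, Lemma~\ref{lem:assemble} would apply with $m=h$, $w_s=p_{i_s}$ and $C_t=\{x_{j_t}\}$. Hence, for independent uniform $i,i'\in I^-$ and $j,j'\in I^+$, the connections $P_{ij}$ and $P_{i'j'}$ meet with probability at least $h^{-4}$.

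At a common vertex, either the distances from $x_j$ and $x_{j'}$ sum to at most $2\rho$, or the distances from $p_i$ and $p_{i'}$ sum to at most $2(q-\rho)$. By Lemma~\ref{lem:cross}, one of four symmetric events has probability at least $h^{-4}/4$. Say it is the event $\dist(x_j,P_{i'j'}[\rho])\le\rho$, where $P_{i'j'}$ starts at $x_{j'}$. For some fixed $i',j'$, the vertex $z=P_{i'j'}[\rho]$ is then within distance $\rho$ of $x_j$ for at least $|I|/(12h^4)$ indices $j\in I^+$. Since $\dist(z,p_{i'})\le q-\rho$, the pair $(z,\rho)$ clears all $x$-hubs for $I$ by Lemma~\ref{lem:basic}(ii) and (iii).
\end{proof}

A hub $(w,a)$ of an $x$-stack for $I$ is \emph{$\delta$-unstable} if some insertable pair $(z,a-1)$ is an $x$-hub for a subset of $I$ of size at least $\delta|I|$. Otherwise it is \emph{$\delta$-stable}. The legs of a stable hub are rarely crossed.

\begin{lemma}\label{lem:stable}
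Let $(w,a)$ be a $\delta$-stable hub of an $x$-stack for $I$, and let $j,l\in I$ be independent and uniform.
\begin{enumerate}[(i)]
\item Let $(w',a')$ with $a'\ge a$ clear $(w,a)$ and all earlier hubs of the stack. The probability that $\dist(x_j,w')\le a'$ and $P(x_j,w')$ meets $P(x_l,w)$ is at most $2\delta$.
\item The probability that $l<j$ and $P_{lj}$ meets $P(x_l,w)$ is at most $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $c=a-1$, $Q=P(x_l,w)$ and $Q'=P(x_j,w')$, with starts $x_l$ and $x_j$. Every hub of radius at most $c$ precedes $(w,a)$ in the stack. By Lemma~\ref{lem:basic}(iii), the pairs $(w,c)$ and $(Q[c],c)$ are insertable, and so is $(Q'[c],c)$ whenever $\dist(x_j,w')\le a'$.

In the event of (i), a common vertex $y$ satisfies
\[ \dist(x_l,y)+\dist(x_j,y)\le a+a'-\dist(w,w')<2c. \]
By Lemma~\ref{lem:cross}, $\dist(x_j,Q[c])\le c$ or $\dist(x_l,Q'[c])\le c$. Stability bounds the probability of the first case by $\delta$ for each fixed $l$, and that of the second by $\delta$ for each fixed $j$. In the event of (ii), Lemma~\ref{lem:basic}(v) gives $\dist(x_j,w)\le c$, which has probability at most $\delta$.
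\end{proof}

\section{Linking the two sides}\label{sec:links}
To use $x$-hubs and $p$-hubs together in Lemma~\ref{lem:assemble}, we need disjoint connected sets that each contain both $x_j$ and $p_j$ for some $j$. We first show how to make connections avoid a given set, using distance profiles as in~\cite{BP}. The bound on the number of profiles is the VC-dimension argument of~\cite{CEV,BT}, in the form used in~\cite{JR,KZ}. We include it for completeness.

\begin{lemma}\label{lem:profile}
Let $Y$ be a union of $m\ge1$ paths of length at most $q$. Then $[\ell]$ can be partitioned into at most $(3mq^2)^h$ classes so that $P_{ij}$ avoids $Y$ whenever $i<j$ lie in the same class.
\end{lemma}
\begin{proof}
Choose a set $Z$ of at most $m(q+1)$ vertices so that every vertex of $Y$ is within distance $1/2$ of $Z$. The \emph{profile} of a vertex $v$ is the set of pairs $(z,a)\in Z\times\{0,\dots,q+1\}$ with $\dist(v,z)\le a$. Classify each index $l$ by the profile of $x_l$. Suppose that $i<j$ are in the same class and $P_{ij}$ passes within distance $1/2$ of $z\in Z$. Then $\dist(x_i,z)\le\dist(x_j,z)+1$ and $\dist(x_j,z)+\dist(z,p_i)\le q+1$, contradicting \eqref{eq:ladder}.

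By the Sauer--Shelah lemma~\cite{Sauer}, a set system on $u$ elements that shatters no $h$ elements has at most $(u+1)^{h-1}$ sets. As $m(q+1)(q+2)+1\le3mq^2$, it remains to show that the profiles shatter no $h$ pairs $(z_1,a_1),\dots,(z_h,a_h)$. Suppose that they do. Put each vertex $v$ into the set $V_s$, where $s$ is the smallest index minimizing $\dist(v,z_s)-a_s$. If $v\in V_s$, then $P(v,z_s)\subseteq V_s$. A vertex whose profile contains only the $s$-th of our pairs lies in $V_s$, so $V_s$ is connected and contains $z_s$.

Let the profile of $v$ contain exactly the $s$-th and the $t$-th pair. For $y\in P(v,z_s)$ and $r\notin\{s,t\}$ we have
\[ \dist(y,z_s)-a_s\le-\dist(v,y)<\dist(y,z_r)-a_r. \]
Thus $P(v,z_s)\subseteq V_s\cup V_t$, and likewise $P(v,z_t)\subseteq V_s\cup V_t$. So $V_s$ and $V_t$ are adjacent, and $V_1,\dots,V_h$ form a model of $K_h$, a contradiction.
\end{proof}

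Fix a set of at most $h$ hubs for $I$, from either side. A \emph{sample} is a sequence $j_1,\dots,j_h$ of independent uniform elements of $I$. Let $U_t$ be the union of all legs to the indices $j_{t'}$ with $t'\ne t$ and of all connections between these indices. The sample is \emph{linked} if there are disjoint connected sets $C_1,\dots,C_h$ with $x_{j_t},p_{j_t}\in C_t$ and $C_t\cap U_t=\emptyset$ for all $t$.

\begin{lemma}\label{lem:link}
There is an absolute constant $K_0$ such that, for $0<\eta<1$ and $|I|\ge(hq/\eta)^{K_0h}$, the sample is linked with probability at least $1-\eta$.
\end{lemma}
\begin{proof}
We reveal the indices in order and define $C_t$ from $j_1,\dots,j_t$ alone, as a union of at most three connections. Condition on $j_1,\dots,j_{t-1}$. Then $U_t$ is a random union of at most $2h^2$ paths of length at most $q$, and it is independent of $j_t$.

Let $\gamma=\eta/(6h)$, and call a connection between two indices of $I$ \emph{risky} if it meets $U_t$ with probability at least $\gamma$. As in the usual construction of nets~\cite{HW}, take $g=\lceil2\gamma^{-1}\ln|I|\rceil$ independent copies of $U_t$. A risky connection avoids all of them with probability at most $|I|^{-2}$, so we can fix an outcome whose union meets every risky connection. Let $Y$ be this union together with $C_1,\dots,C_{t-1}$. Lemma~\ref{lem:profile} partitions $I$ into $M$ classes, where, using $\ln|I|\le2h|I|^{1/(2h)}$,
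\[ M\le\big(3(2h^2g+3h)q^2\big)^h\le(hq/\eta)^{\Oh(h)}\sqrt{|I|}. \]
Hence $2M/|I|\le\eta/(2h)$ if $K_0$ is large enough.

Now reveal $j_t$, and let $i$ and $l$ be the least and the greatest element of its class. If $j_t\in\{i,l\}$, which has probability at most $2M/|I|$, then step $t$ fails and we put $C_t=\emptyset$. Otherwise let
\[ C_t=P_{ij_t}\cup P_{il}\cup P_{j_tl}. \]
This set is connected, contains $x_{j_t}$ and $p_{j_t}$, and avoids $Y$. So it avoids the earlier sets, and none of its three connections is risky. It therefore meets $U_t$ with probability at most $3\gamma$. The total failure probability is at most $h(2M/|I|+3\gamma)\le\eta$.
\end{proof}

\section{Bounding the $\eps$-scatter dimension}\label{sec:upper}
We define the top radius of an empty stack to be $1$. An $x$-stack and a $p$-stack are \emph{compatible} if their top radii sum to at most $q+2$. A sample is \emph{clean} if, for all $t\ne t'$, legs of distinct hubs to $j_t$ and to $j_{t'}$ are disjoint. For a clean and linked sample, Lemma~\ref{lem:assemble} applies to the legs and the sets $C_t$.

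The next lemma says that two high stacks can be shortened. Its second part saves one more hub at a higher price.

\begin{lemma}\label{lem:pop}
There is an absolute constant $K$ with the following property. Let $\Sx$ and $\Sp$ be compatible stacks for $I$. In each of the following cases, some hub that is not the top of its stack is $\delta$-unstable.
\begin{enumerate}[(a)]
\item The heights sum to at least $h-1$, $\delta=h^{-K}$, and $|I|\ge(hq)^{Kh}$.
\item The heights sum to at least $h-2$, $\delta=(hq)^{-Kh}$, and $|I|\ge(hq)^{Kh^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose not. Select $h-1$ of the hubs in case (a) and $h-2$ of them in case (b), and take a sample. Legs of hubs from different stacks are disjoint by Lemma~\ref{lem:basic}(iv). Of two hubs in the same stack, the earlier one is stable, so Lemma~\ref{lem:stable}(i) applies. Hence the sample is clean with probability at least $1-2h^4\delta$.

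In case (a), Lemma~\ref{lem:link} with $\eta=1/2$ shows that some sample is clean and linked. This contradicts Lemma~\ref{lem:assemble}.

In case (b), condition on $j_3,\dots,j_h$ and apply Lemma~\ref{lem:profile} to the union of the legs to these indices. Refine the resulting partition of $I$ by the values $\lceil\dist(x_l,w)\rceil$ for the selected $x$-hubs and $\lceil\dist(p_l,w)\rceil$ for the selected $p$-hubs. There are at most
\[ M=(3h^2q^2)^h(q+1)^h=(hq)^{\Oh(h)} \]
classes, so $j_1$ and $j_2$ lie in the same class with probability at least $1/M$. For large $K$ we have $2h^4\delta\le1/(3M)$, and Lemma~\ref{lem:link} applies with $\eta=1/(3M)$. So there is a clean and linked sample with $j_1$ and $j_2$ in the same class. These indices are distinct because $C_1\cap C_2=\emptyset$. Say $j_1<j_2$.

Consider the trunks and cells of Lemma~\ref{lem:assemble}. For $t\ge3$, the connection $P_{j_1j_2}$ avoids $C_t$ and all legs to $j_t$, so it avoids $D_t$. By Lemma~\ref{lem:basic}(v) and its mirror image, it also avoids the leg to $j_1$ of each selected $x$-hub and the leg to $j_2$ of each selected $p$-hub. Thus it meets at most one of the sampled legs of each hub, and so it avoids all trunks. We can therefore extend $D_1$ along this connection until it is adjacent to $D_2$. These two sets and the sets $T_s\cup D_{s+2}$ for $s\in[h-2]$ form a model of $K_h$, a contradiction.
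\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
If $h\ge q$, put $H=h-2$ and use Lemma~\ref{lem:pop}(a). If $h<q$, put $H=h-3$ and use Lemma~\ref{lem:pop}(b). Let $\delta$ and $\ell_0$ be the corresponding fraction and lower bound on $|I|$.

Start with $I=[\ell]$ and two empty stacks. We work in rounds, and stop only when $|I|$ drops below $\ell_0$. A round begins with heights summing to at most $H$ and has two steps.

\emph{Step 1.} Apply Lemma~\ref{lem:push} with $\rho=q$ and then with $\rho=0$, each time replacing $I$ by $I'$. By Lemma~\ref{lem:basic}(i), this gives an $x$-hub and a $p$-hub of radius $q$. In general, suppose that we hold an $x$-hub of radius $\rho_1$ and a $p$-hub of radius $q-\rho_0$ with $\rho_1-\rho_0\ge2$. Apply Lemma~\ref{lem:push} with $\rho=\lfloor(\rho_0+\rho_1)/2\rfloor$, and let the new hub replace the one we hold on its side. After $\Oh(\log q)$ applications, we hold two hubs whose radii sum to $q+1$. Each clears all hubs of the stack on its side. Insert both.

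\emph{Step 2.} While the heights sum to more than $H$, Lemma~\ref{lem:pop} gives an unstable hub $(w,a)$ that is not a top. Insert the corresponding hub $(z,a-1)$. This deletes $(w,a)$ and at least one later hub, so the height and the top radius of that stack decrease. Hence this happens at most twice.

Every round strictly increases the types of \emph{both} stacks. At its end, the stacks have heights $k_1,k_2$ and top radii $c_1+1,c_2+1$ with
\[ k_1+k_2\le H\qquad\text{and}\qquad c_1+c_2\le q-1. \]
Define $\Lambda_H$ like $\Lambda$, with $H$ in place of $h-3$. Call the type of a nonempty stack with height $k$ and top radius $c+1$ \emph{light} if $\binom{k+c}{k}\le\Lambda_H$. After each round, at least one of the two types is light.

There are $\binom{k+c}{k}$ types with height at most $k$ and all radii in $\{2,\dots,c+1\}$. Hence there are at most $\Lambda_H$ light types of any given height, and at most $\Lambda_H$ of any given top radius. Neither stack repeats a type, so at most $2\min(h,q)\Lambda_H$ rounds are completed. A round shrinks $I$ by a factor of at most $h^{\Oh(\log q)}\delta^{-2}$. Therefore
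\[ \log\ell\le\log\ell_0+\Oh\big(\log q\log h+\log\delta^{-1}\big)\cdot\min(h,q)\,\Lambda_H. \]

If $h<q$, then $\Lambda_H=\Lambda$ and the right-hand side is $\Oh(h^2\log q)\cdot\Lambda$. If $h\ge q$, consider a split attaining $\Lambda_{h-2}$. It has a side $i$ with $k_i\ge1$ and $c_i/k_i\le(q-1)/(h-2)\le2$. Decreasing $k_i$ by one divides $\binom{k_i+c_i}{k_i}$ by $(k_i+c_i)/k_i\le3$, so $\Lambda_{h-2}\le3\Lambda$. Moreover, $\log\ell_0=\Oh(h\log h)$, and $h=\Oh(\Lambda)$ by \eqref{eq:Lambda}. The right-hand side is thus $\Oh(q\log q\log h)\cdot\Lambda$.
\end{proof}

Together with \eqref{eq:Lambda}, this also proves the upper bounds in Theorem~\ref{thm:eps}, and the upper bound in Theorem~\ref{thm:h} for even $h$.

\section{Lower bounds}\label{sec:lb}
In a sequence $a_1,a_2,\dots$, the term $a_s$ is \emph{alive at time} $t\ge s$ if $a_s\le a_{s'}$ for all $s\le s'\le t$. If we read the terms as radii of successive insertions, the alive terms form the current stack.

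\begin{lemma}\label{lem:seq}
For all integers $k,c\ge0$ there is a sequence $A(k,c)$ of $\binom{k+c}{k}-1$ elements of $[c]$ with at most $k$ terms alive at any time.
\end{lemma}
\begin{proof}
For $k=0$ or $c=0$, take the empty sequence. Otherwise take $A(k,c-1)$ with every term increased by one, then the term $1$, and then $A(k-1,c)$. The middle term kills all earlier ones, and the length is correct by Pascal's rule.
\end{proof}

\paragraph{The construction.}
Fix integers $c_1,c_2\ge0$ and a real $W>0$ with $c_1+c_2\le W<2/\eps$. Fix sequences $(a_t)_{t=1}^N$ and $(b_t)_{t=1}^N$ with $a_t\in[c_1]$ and $b_t\in[c_2]$ for $t<N$, and $a_N=b_N=0$. Finally, fix positive integers $m_t,r_t$ for $t\in[N]$, with $r_N=1$.

Take a rooted tree of depth $N$ in which each node at depth $t-1$ has $m_t$ ordered children. A node counts as its own ancestor. Every vertex of our graph has a real \emph{level}, and the weight of an edge is the absolute difference of the levels of its ends. The \emph{descent} of a path is the total weight of the edges that it traverses downwards. The graph has the following parts.
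\begin{itemize}
\item Each node at depth $t\ge1$ has $r_t$ \emph{$u$-vertices} at level $a_t$ and $r_t$ \emph{$v$-vertices} at level $W-b_t$. These are its \emph{terminals}.
\item If $a_s$ is alive at time $t-1$ but not at time $t$, we join the $u$-vertices of each node at depth $t$ to all $u$-vertices of its ancestor at depth $s$. We do the same for $(b_t)$ and the $v$-vertices. These edges are \emph{vertical}, and their weights are at least $1$.
\item Each inner node has a \emph{junction}. This is a graph on the terminals of its children, and possibly on new vertices with levels in $[c_1,W-c_2]$. It has no edge between two $u$-vertices or between two $v$-vertices.
\end{itemize}
A junction is \emph{sound} if it has the following two properties. For children $i<j$, it contains a path of descent $0$ from a $u$-vertex of $j$ to a $v$-vertex of $i$. For each child $i$, every path in it from a $u$-vertex of $i$ to a $v$-vertex of $i$ has descent at least $1$. The \emph{width} of a junction is its treewidth after the terminals of each child are made into a clique.

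For an inner node $\nu$ at depth $t$, let $S_\nu$ be the set of those terminals of its ancestors whose terms are alive at time $t$.

\begin{lemma}\label{lem:construction}
Suppose that all junctions are sound and have width at most $\omega$, and that $|S_\nu|\le\sigma$ for all inner nodes $\nu$. Then the graph has treewidth at most $\sigma+\omega$ and contains an $\eps$-ladder of length $\prod_{t=1}^Nm_t$.
\end{lemma}
\begin{proof}
For each inner node $\nu$, take a tree decomposition witnessing the width of its junction and add $S_\nu$ to all bags. Each child $\nu'$ has a bag containing $S_\nu$ and its own terminals. This bag covers the vertical edges from $\nu'$ to its proper ancestors. If $\nu'$ is an inner node, the bag contains $S_{\nu'}$, and we attach the decomposition built for $\nu'$ to it. This gives a tree decomposition of width at most $\sigma+\omega$.

Number the leaves from left to right, and let $x_i$ and $p_i$ be the $u$-vertex and the $v$-vertex of leaf $i$. Their levels are $0$ and $W$, so a path from $x_j$ to $p_i$ has length $W$ plus twice its descent. Every term before time $N$ eventually dies. Hence the $u$-vertices reachable from $x_j$ by going up along vertical edges are exactly those of the ancestors of $j$. Likewise, $p_i$ is reachable in this way exactly from the $v$-vertices of the ancestors of $i$. For $i<j$, the junction of their lowest common ancestor therefore gives $\dist(x_j,p_i)\le W$.

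Suppose that some path from $x_i$ to $p_i$ has descent less than $1$. It traverses vertical edges only upwards. After it first leaves the $u$-vertices, it stays above level $c_1-1$. So any later $u$-vertex has level $c_1$, and no vertical edge leads up from there. After its first vertical edge between $v$-vertices, it stays above level $W-c_2$, so it visits only $v$-vertices. Thus the path goes up along vertical edges, passes through a single junction, and goes up along vertical edges again. It enters and leaves this junction at terminals of ancestors of $i$, hence of the same child. This contradicts soundness. So $\dist(x_i,p_i)\ge W+2>(1+\eps)W$.
\end{proof}

To obtain a metric, we contract the edges of weight zero and join different components by very long bridges. This affects neither conclusion. Graphs of treewidth at most $h-2$ have no $K_h$-minor, so it remains to choose the parameters. When $r_t=1$, we write $u_i,v_i$ for the terminals of the $i$-th child in a junction.

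\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $k_1,k_2,c_1,c_2$ attain $\Lambda$. Put $W=q-1$, $N=\Lambda$, $m_t=2$ and $r_t=1$. Let $(a_t)$ and $(b_t)$ consist of the first $N-1$ terms of $A(k_1,c_1)$ and $A(k_2,c_2)$, followed by $0$. Each junction has the single edge $u_2v_1$. It is sound and has width $1$, while $|S_\nu|\le h-3$. Lemma~\ref{lem:construction} gives treewidth at most $h-2$ and a ladder of length $2^\Lambda$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:h}]
For odd $h$, use Theorem~\ref{thm:main} and \eqref{eq:Lambda}. Let $h=2k+4$, and let $\eps$ be small. Put $W=q-1$, $c_1=c_2=m_t=m=\lfloor W/3\rfloor$ and $r_t=1$. Let both sequences be $A(k,m)$ followed by $0$.

Each junction has a path of new vertices $y_2,\dots,y_m$, where $y_j$ has level $2m+1-j$ and is also adjacent to $u_j$ and $v_{j-1}$. Levels are integers, so a path of descent less than $1$ only goes up. Such a path leads from $u_j$ to $v_i$ exactly when $i<j$, so the junction is sound. With the edges $u_jv_j$ added, it is a chain of $4$-cycles with two pendant paths, so its width is at most $2$. We get treewidth at most $2k+2=h-2$ and
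\[ \log L(h,\eps)\ge\binom{k+m}{k}\log m=\Omega_h(\eps^{-k}\log\eps^{-1}).\qedhere \]
\end{proof}

For Theorem~\ref{thm:eps}(b) we need a recent result of Steiner, which extends a construction of OpenAI for triangles.

\begin{theorem}[\cite{Steiner}]\label{thm:ramsey}
For all positive integers $d$ and $B$, there are positive integers $r$ and $m\ge B^r$ such that the edges of $K_m$ can be colored with $r$ colors without a monochromatic odd cycle of length at most $d$.
\end{theorem}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:eps}]
Since $2n<2/\eps$, we can fix $0<g\le1$ with $W=2n+g<2/\eps$. If $q$ is even, then $q=2n+2$, and we take $g=1$. Put $c_1=c_2=n$ and $k=\lfloor h/7\rfloor$. Suppose that $rm\le k$ and that the edges of $K_m$ are colored with $r$ colors without a monochromatic odd cycle of length less than $1+2/g$.

Take $A(k,n-1)$ followed by $0$, and place $\lfloor k/r\rfloor$ copies of $n$ before each of its terms. Use the result as both $(a_t)$ and $(b_t)$. If $a_t<n$, put $m_t=r_t=1$ and use edgeless junctions. If $a_t=n$, put $m_t=m$ and $r_t=r$, and denote the terminals of the $i$-th child by $u_i^\kappa,v_i^\kappa$ for $\kappa\in[r]$. In this case the junction has the edge $u_j^\kappa v_i^\kappa$, of weight $g$, whenever $i<j$ and the edge $ij$ has color $\kappa$.

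Consider a path in such a junction from a $u$-vertex of $i$ to a $v$-vertex of $i$. It uses a single color. If it has $e$ downward edges, it projects to a monochromatic closed walk of length $2e+1$ in $K_m$. This walk contains an odd cycle, so $2e+1\ge1+2/g$, and the descent $eg$ is at least $1$. Hence the junctions are sound. Their width is less than $2rm\le2k$, and $|S_\nu|\le4k$, so the treewidth is at most $6k-1\le h-2$. Therefore
\begin{equation}\label{eq:ramsey}
\log L(h,\eps)\ge\Big\lfloor\frac kr\Big\rfloor\binom{k+n-1}{n-1}\log m=\Omega_\eps\Big(h^n\cdot\frac{\log m}{r}\Big).
\end{equation}
If $g=1$, the condition on the coloring is vacuous, and $r=1$, $m=k$ proves (a). In general, Theorem~\ref{thm:ramsey} provides constants $r,m$ with $(\log m)/r$ arbitrarily large, and $rm\le k$ holds for large $h$. This proves (b).
\end{proof}

\section{An improved bound for odd $h$}\label{sec:odd}
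It remains to remove a factor $\log q$ when $h$ is odd. Let $h=2k+3$. We will show that
\begin{equation}\label{eq:odd}
\log\ell=\Oh\big(q^k\log h+h\log(hq)\big),
\end{equation}
which completes the proof of Theorem~\ref{thm:h}.

Call an $x$-hub $(v,\alpha)$ for $I$ \emph{tight} if $\lceil\dist(v,x_l)\rceil=\alpha$ for all $l\in I$. Every $x$-hub can be \emph{tightened}: for some $\tau\ge0$, it becomes tight after we decrease its radius by $\tau$ and shrink $I$ by a factor of at most $2^{\tau+1}$. With one tight hub, the conclusion of Lemma~\ref{lem:pop}(b) has a variant whose price does not depend on $q$.

\begin{lemma}\label{lem:odd}
There is an absolute constant $K$ with the following property. Let $|I|\ge(hq)^{Kh}$, and let $\Sx,\Sp$ be compatible stacks for $I$ of height $k$, with top radii $a,b$. Let $(v,\alpha)$ be a tight $x$-hub for $I$ that clears all hubs of $\Sx$ and satisfies $\alpha+b\le q+2$. Then some subset of $I$ of size at least $h^{-K}|I|$ has a hub that is insertable into the stack on its side and has radius smaller than the top radius of that stack.
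\end{lemma}
\begin{proof}
If $\alpha<a$, take $(v,\alpha)$ itself. So let $\alpha\ge a$, and suppose for contradiction that all hubs of both stacks are $\delta$-stable for $\delta=h^{-K}$. For large $K$, a sample has the following properties with positive probability.
\begin{enumerate}[(1)]
\item It is clean and linked with respect to $(v,\alpha)$ and the $2k$ hubs of the stacks.
\item Whenever $j_t<j_{t'}$, the connection $P_{j_tj_{t'}}$ avoids the legs of $\Sx$ to all sampled indices except $j_{t'}$, and the legs of $\Sp$ to all sampled indices except $j_t$.
\end{enumerate}
Indeed, (1) follows as in Lemma~\ref{lem:pop}(a), since $(v,\alpha)$ can be put on top of $\Sx$. For (2), a leg of $\Sx$ to $j_t$ is handled by Lemma~\ref{lem:stable}(ii). For a leg to a third index, condition on $j_t$ and apply Lemma~\ref{lem:stable}(i) with $(w',a')=(p_{j_t},q)$. The legs of $\Sp$ are symmetric, so (2) fails with probability $\Oh(h^4\delta)$.

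Renumber the sample so that $j_1<j_2<j_3$, and form the trunks and cells for the $2k$ hubs of the stacks. For $t\in\{1,2\}$, put $Q_t=P(x_{j_t},v)$ and $R_t=P_{j_tj_3}$. By (1) and (2), these four paths avoid all trunks, $Q_t$ meets no cell except $D_t$, and $R_t$ meets no cell except $D_t$ and $D_3$. By tightness and Lemma~\ref{lem:basic}(v), $R_t$ avoids $Q_t$.

Contract $D_1,D_2,D_3$ to vertices $d_1,d_2,d_3$, and let $F$ be a path from $d_1$ to $d_2$ within $Q_1\cup Q_2$. It avoids $d_3$. Follow $R_t$ from $d_3$ until its first vertex $f_t$ on $F$. Then $f_t$ is either $d_t$ or an inner vertex of $F$ outside $Q_t$. Every inner vertex of $F$ lies on $Q_1$ or $Q_2$, so $f_1\ne f_2$. Cut $F$ at an edge between $f_1$ and $f_2$, and add to $d_3$ the parts of $R_1,R_2$ that precede $f_1,f_2$. This gives three disjoint, connected, pairwise adjacent sets containing $D_1,D_2,D_3$, respectively. Together with the sets $T_s\cup D_{s+3}$ for $s\in[2k]$, they form a model of $K_h$, a contradiction.
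\end{proof}

Tightening can be expensive. We show that an expensive tightening produces a hub that can be reused for a proportionally long time.

\begin{proof}[Proof of \eqref{eq:odd}]
Start with $I=[\ell]$ and two empty stacks. We keep both heights at most $k$ and the top radii $a,b$ at $a+b\le q+1$, and we stop only when $|I|<(hq)^{Kh}$.

An insertion is \emph{major} if the new hub lands in one of the first $k-1$ positions. It then increases the type of the stack formed by these positions, while other insertions leave them unchanged. So there are at most $2q^{k-1}$ major insertions. They divide the process into \emph{epochs}, and it suffices to show that an epoch shrinks $I$ by a factor of at most $h^{\Oh(q)}$.

If $\Sx$ has height less than $k$, apply Lemma~\ref{lem:push} with $\rho=q+1-b$ and insert the resulting hub. It is an $x$-hub of radius $q+1-b$ or a $p$-hub of radius $b-1$, so the invariants are preserved. Otherwise, if $\Sp$ has height less than $k$, proceed symmetrically. Unless such an insertion is major, it brings a stack to height $k$ or decreases the top radius of a stack of height $k$. So there are $\Oh(q)$ of them in an epoch.

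Once both heights equal $k$, we repeat the following \emph{stage}, abandoning it if a major insertion occurs.
\begin{enumerate}
\item Tighten the top of $\Sx$, and denote the result by $(w,a^*)$. If its radius has decreased, insert it.
\item Apply Lemma~\ref{lem:push} with $\rho=q+1-b$. If it gives a $p$-hub, insert this hub and end the stage. Otherwise it gives an $x$-hub $(u,\rho)$. Tighten this hub to $(u,\alpha)$, without inserting it.
\item While $(u,\alpha)$ or $(w,a^*)$ clears the current top of $\Sx$, apply Lemma~\ref{lem:odd} with that hub as $(v,\alpha)$, and insert the hub that the lemma provides.
\end{enumerate}
The applications of Lemma~\ref{lem:odd} are valid. Both hubs are tight, both clear the unchanged first $k-1$ hubs of $\Sx$, and $b$ does not increase during the stage.

Every insertion in a stage decreases $a+b$. A completed stage contains at least one insertion, because $(u,\alpha)$ clears $(w,a^*)$. Let $\Delta\ge1$ be the total decrease of $a+b$ in such a stage. Step 1 loses a factor of at most $2^{\Delta+1}$, and Lemmas~\ref{lem:push} and~\ref{lem:odd} together lose $h^{\Oh(\Delta)}$. If Step 3 is reached, let $(z,c)$ be the top of $\Sx$ when it ends. The pair $(u,\rho)$ clears $(w,a^*)$, while neither $(u,\alpha)$ nor $(w,a^*)$ clears $(z,c)$. Hence
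\[ 2+\rho-a^*<\dist(u,w)\le(2+\alpha-c)+(2+a^*-c). \]
So $\rho-\alpha<2+2(a^*-c)\le2+2\Delta$, and tightening $u$ loses only $2^{\Oh(\Delta)}$. Thus a completed stage loses $h^{\Oh(\Delta)}$, and the values $\Delta$ in an epoch sum to at most $q$. The last, unfinished stage loses at most $h^{\Oh(q)}$, since all radii are at most $q$. This proves \eqref{eq:odd}.
\end{proof}

\end{document}
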